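\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}(2n)}
\newcommand{\tSp}{\widetilde{\mathrm{Sp}}(2n)}
\newcommand{\spp}{\mathrm{sp}^+(2n)}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\newtheorem{mainthm}{\sc Theorem}[subsection]
\newtheorem{mainprop}[mainthm]{\sc Proposition}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}

\title{An elementary proof of the Lorentz distance theorem\\ for the linear symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbondandolo, Benedetti and Polterovich proved that, on the universal cover of $\Sp$, the Lorentz--Finsler distance from the identity is bounded by the mean rotation angle on the closed positively elliptic region, and is infinite at all other endpoints of timelike curves. We give a short proof by matrix calculus. The bound comes from a monotone determinant phase and a trace identity for the logarithm, and the long curves are given by one explicit formula. The same computations recover Hedicke's exact formula for the distance, his global hyperbolicity theorem, and the existence of a time function which is a quasimorphism.
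\end{abstract}

\section*{Introduction and main results}

Let $J$ be the standard complex structure of $\R^{2n}$, in coordinates $x_1,y_1,\dots,x_n,y_n$, and let $\Sp$ be the group of real matrices $W$ with $W^TJW=J$. A path solving $W'=JHW$, with $H(t)$ symmetric and positive definite, has the Lorentz--Finsler length $\int(\det H)^{1/2n}\,dt$. How long can such a path be, if its ends and its homotopy class are prescribed?

The case $n=1$ shows what can happen. For $\lambda>0$, the matrix $X_\lambda=\pi J\diag(\lambda,\lambda^{-1})$ satisfies $X_\lambda^2=-\pi^2I$, so $e^{X_\lambda}=-I$. For fixed $\epsilon>0$, the paths
\[
t\mapsto e^{tX_\lambda}e^{t\epsilon J},\qquad t\in[0,1],
\]
are therefore homotopic with fixed ends to the rotation by $\pi+\epsilon$. Their lengths $\sqrt{(\pi\lambda+\epsilon)(\pi\lambda^{-1}+\epsilon)}$ are unbounded. In contrast, a rotation by less than $\pi$ is a longest path in its class.

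The corresponding dichotomy in every dimension is Theorem J.1 of \cite{ABP22}. It is the central result of that work on the Lorentz distance, and the length bounds for contactomorphisms and symplectomorphisms in its Sections M and N are deduced from it. We state it in Section \ref{secB}, compare our proof with the earlier ones in Section \ref{secC}, and list some by-products in Section \ref{secD}.

\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{subsection}

\subsection{The Lorentz--Finsler structure and the positively elliptic region}
\label{secA}

We write $p:\tSp\to\Sp$ for the universal cover, $\id$ for its neutral element and $\exp$ for its exponential map, so that $p(\exp X)=e^X$. The Lie algebra consists of the matrices $JH$ with $H$ symmetric, and $\spp$ is the open cone where $H>0$. On the closure of this cone, set
\[
G(JH):=(\det H)^{\frac1{2n}}=(\det JH)^{\frac1{2n}}.
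\]
The cone and the function $G$ are invariant under conjugation by $\Sp$.

The \emph{velocity} of a $C^1$ curve $\gamma$ in $\tSp$ with projection $W$ is $Y:=W'W^{-1}=JH$. The curve is \emph{timelike} if $H>0$ at all times, and \emph{causal} if $H\geq0$ and $H\neq0$ at all times. In these cases $\length_G(\gamma):=\int G(Y)\,dt$. The \emph{Lorentz distance} $\dist_G(\id,w)$ is the supremum of the lengths of causal curves from $\id$ to $w$, and is zero if there are none. A pointwise product $\gamma_1\gamma_2$ has velocity $Y_1+\Ad_{\gamma_1}Y_2$.

Williamson's theorem \cite{Wil36} says that $\spp$ consists exactly of the matrices
\begin{equation}\label{will}
X=g\,J\Theta\,g^{-1},\qquad g\in\Sp,\quad \Theta=\diag(\theta_1,\theta_1,\dots,\theta_n,\theta_n),\quad\theta_j>0.
\end{equation}
Such an $X$ has eigenvalues $\pm i\theta_j$, and $G(X)=(\theta_1\cdots\theta_n)^{1/n}$. Let $\mathfrak e$ be the set of these $X$ with $\theta_j<\pi$ for all $j$. The \emph{positively elliptic region} and its lift are
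\[
E:=\{e^X\mid X\in\mathfrak e\},\qquad \tE:=\{\exp X\mid X\in\mathfrak e\}.
\]
These are the sets $\mathrm{Sp}^+_{\mathrm{ell}}(2n)$ and $\widetilde{\mathrm{Sp}}{}^+_{\mathrm{ell}}(2n)$ of \cite{ABP22}; the definitions are compared in Appendix \ref{app}.

By continuity of the spectrum, for every $w$ in the closure of $\tE$ the eigenvalues of $p(w)$ are $e^{\pm i\theta_1},\dots,e^{\pm i\theta_n}$ with $\theta_j\in[0,\pi]$. The sum of these angles and their geometric mean
\[
F(w):=(\theta_1\cdots\theta_n)^{\frac1n}
\]
are continuous on this closure.

Finally, let $\mu:\tSp\to\R$ be the homogeneous Maslov quasimorphism, see \cite{BG92,BSS10}. It is continuous, conjugation invariant, and normalized by $2\pi\mu(\exp J\Theta)=\sum_j\theta_j$. Hence $2\pi\mu(w)=\sum_j\theta_j$ on the closure of $\tE$. This identity is our only use of $\mu$.

\subsection{The Lorentz distance on the universal cover of $\Sp$}
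\label{secB}

\begin{mainthm}\label{main}
Let $w\in\tSp$.
\begin{enumerate}[(i)]
\item If $w$ lies in the closure of $\tE$ and has angles $\theta_1,\dots,\theta_n\in[0,\pi]$, then
\[
\dist_G(\id,w)\leq(\theta_1\cdots\theta_n)^{\frac1n}\leq\frac1n\sum_{j=1}^n\theta_j=\frac{2\pi}{n}\,\mu(w).
\]
\item If $w$ lies outside the closure of $\tE$ and is the endpoint of a timelike curve starting at $\id$, then $\dist_G(\id,w)=+\infty$.
\end{enumerate}
\end{mainthm}

With the arithmetic mean as the bound, this is \cite[Theorem J.1]{ABP22}. The improvement to the geometric mean is due to Hedicke \cite[Corollary 1.2]{Hed22}.

The proof has three steps. First, a causal curve with both ends in $\tE$ stays in $\tE$ (Section \ref{sec1}). Second, inside $\tE$ the function $F$ grows at least as fast as length, which gives (i) (Section \ref{sec2}). Third, a timelike curve leaving $\tE$ has points with arbitrarily large logarithms in $\spp$, and these yield long curves as in the example above (Section \ref{sec3}). Apart from \eqref{will}, we only need the principal matrix logarithm and the formula for the derivative of the matrix exponential.

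\subsection{Earlier proofs and sources of the method}
\label{secC}

In \cite{ABP22}, statement (i) is proved with Krein theory. The curve is approximated by an analytic one, its eigenvectors are differentiated away from eigenvalue collisions, and two Krein-unitary bases are compared. For (ii), the curve is made generic, a symplectic plane is split off, and several homotopies reduce the problem to anti-de Sitter space.

Hedicke \cite{Hed22} proves that $E$ is globally hyperbolic, using Krein theory, the Maslov quasimorphism and the limit curve theorem. He then finds a longest curve by the Avez--Seifert theorem and identifies it through the classification of geodesics. Hedicke and Neeb \cite{HN24} extend global hyperbolicity to simple Hermitian Lie groups.

The proof below needs no motion of individual eigenvalues, no genericity, no separate treatment of $n=1$ and no existence theorem for maximizers. Its ingredients have the following antecedents.
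\begin{itemize}
\item The Cayley transform is a classical chart; see \cite[Section 8.3]{Nee25} for its use on causal groups. The functions $\tau_s$ of Section \ref{sec1} are total matrix Pr\"ufer phases, whose monotonicity is a basic fact of Sturm theory, see \cite{Rei58,SB11}. We confine causal curves by taking the parameter $s$ small.
\item Lemma \ref{gauss} is a concave version of the Gauss lemma argument known for bi-invariant Finsler norms, see \cite{Lar19,LM19}. The deformation which follows it is a form of the push-up argument of causality theory.
\item A limit of logarithms at the exit point from $\tE$, with one angle equal to $\pi$, also appears in the proof of \cite[Theorem 1.3 (ii)]{Hed22}. Composition with a slow rotation produces long paths of circle diffeomorphisms in the example following the proof of \cite[Theorem L.1]{ABP22}.
\end{itemize}

\subsection{Three by-products}
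\label{secD}

The next statements are not needed for Theorem \ref{main}. They are known, and follow in a few lines from the same computations (Section \ref{sec4}). Statements (i) and (ii) are Corollary 1.2 and Theorem 1.1 of \cite{Hed22}, and (iii) contains \cite[Theorem I.1]{ABP22}.

\begin{mainprop}\label{extra}
\begin{enumerate}[(i)]
\item On the closure of $\tE$ we have $\dist_G(\id,w)=F(w)$.
\item The region $E\cong\tE$ is globally hyperbolic: it has no closed causal curves, and its causal order intervals are compact.
\item There is a smooth unbounded quasimorphism on $\tSp$ which increases strictly along every causal curve.
\end{enumerate}
\end{mainprop}

\numberwithin{equation}{section}

\section{Cayley transform and confinement of causal curves}
\label{sec1}

For $W\in\Sp$, set
\[
A:=W+I,\qquad B:=-J(W-I).
\]
From $W^TJW=J$ we find that $A^TB=W^TJ-JW$, which is symmetric. Along a curve with $W'=JHW$ we have
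\begin{equation}\label{wronski}
A^TB'-B^TA'=-(W^T+I)JW'-(W^T-I)JW'=2\,W^THW.
\end{equation}
Where $A$ is invertible, the \emph{Cayley transform} $S:=BA^{-1}=A^{-T}(A^TB)A^{-1}$ is symmetric. Since $A^TS=B^T$, identity \eqref{wronski} gives
\begin{equation}\label{Sprime}
A^TS'A=2\,W^THW.
\end{equation}
We regard functions on $\Sp$ also as functions on $\tSp$.

\begin{lem}\label{chart}
The set $\tE$ is open and is a connected component of $p^{-1}(E)$. The map $S$ is a diffeomorphism from $\tE$ onto the cone of positive definite symmetric matrices, and $\exp:\mathfrak e\to\tE$ has a smooth inverse $\log$.
\end{lem}

\begin{proof}
We have $JS=(W-I)(W+I)^{-1}$, so $S$ determines $W=(I+JS)(I-JS)^{-1}$. The matrix $W=ge^{J\Theta}g^{-1}\in E$ corresponds to $JS=gJ\tan(\Theta/2)g^{-1}$. By \eqref{will}, the matrices $S$ obtained in this way are exactly the positive definite ones. Thus $E=\{\det A\neq0,\ S>0\}$ is open, and $S$ maps it diffeomorphically onto the positive cone.

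The principal logarithm $\Log$ is smooth on matrices without eigenvalues in $(-\infty,0]$, and $\Log e^X=X$ if the spectrum of $X$ lies in the strip $|\mathrm{Im}\,z|<\pi$, see \cite{Hig08}. So $W\mapsto\exp(\Log W)$ is a smooth section of $p$ over the connected open set $E$, with image $\tE$. The claims follow, with $\log=\Log\circ\,p$.
\end{proof}

\begin{lem}\label{phase}
For every $s>0$ there is a smooth function $\tau_s:\tSp\to\R$ which increases strictly along causal curves and satisfies
\begin{equation}\label{arctan}
\tau_s=\sum_{k=1}^{2n}\arctan(s\lambda_k)\qquad\mbox{on }\tE,
\end{equation}
where $\lambda_1,\dots,\lambda_{2n}>0$ are the eigenvalues of $S$.
\end{lem}

\begin{proof}
Set $M:=A+isB$. As $A^TB$ is symmetric, the matrix
\[
P:=M^*M=A^TA+s^2B^TB
\]
is real. It is positive definite, because $Av=Bv=0$ forces $v=0$. So $M$ is invertible, and we let $\tau_s$ be the continuous argument of $\det M$ on $\tSp$ with $\tau_s(\id)=0$. Along a causal curve, \eqref{wronski} gives
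\[
\tau_s'=\mathrm{Im}\tr(M^{-1}M')=\tr\bigl(P^{-1}\,\mathrm{Im}(M^*M')\bigr)=2s\tr(P^{-1}W^THW)>0.
\]
On $\tE$ we have $M=(I+isS)A$ and $\det A=\prod_j|1+e^{i\theta_j}|^2>0$, so \eqref{arctan} holds modulo $2\pi$. Both sides are continuous on the connected set $\tE$ and tend to zero at $\id$, so they are equal.
\end{proof}

\begin{prop}\label{convex}
A causal curve $\gamma:[0,1]\to\tSp$ with both ends in $\tE$ is contained in $\tE$.
\end{prop}

\begin{proof}
By \eqref{arctan}, we can choose $s$ so small that $\tau_s(\gamma(1))\leq\pi/4$. Then $\tau_s\leq\pi/4$ along all of $\gamma$. If $\gamma([0,t])\subset\tE$, then
\[
S(\gamma(0))\leq S(\gamma(t))\leq s^{-1}I,
\]
the first inequality by \eqref{Sprime} and the second by \eqref{arctan}. By Lemma \ref{chart}, these inequalities define a compact subset of the open set $\tE$. Hence $\gamma$ cannot leave $\tE$.
\end{proof}

\section{A Gauss lemma and proof of Theorem \ref{main} (i)}
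\label{sec2}

\begin{lem}\label{gauss}
Along a causal curve $\gamma$ in $\tE$ with velocity $Y$ we have $(F\circ\gamma)'\geq G(Y)$.
\end{lem}

\begin{proof}
Let $X:=\log\gamma$, so that $F\circ\gamma=G(X)$. The derivative of the matrix exponential is given by
\[
Y=(e^X)'e^{-X}=\int_0^1e^{rX}X'e^{-rX}\,dr.
\]
Since $X^{-1}$ commutes with $e^{rX}$, we get $\tr(X^{-1}Y)=\tr(X^{-1}X')$. Write $X=JK$ and $Y=JH$, with $K>0$ and $H\geq0$. Then $X^{-1}Y=K^{-1}H$ is similar to $K^{-1/2}HK^{-1/2}$ and has non-negative eigenvalues. Comparing their arithmetic and geometric means,
\[
G(X)'=G(X)\,\frac{\tr(X^{-1}X')}{2n}=G(X)\,\frac{\tr(K^{-1}H)}{2n}\geq G(X)\Bigl(\frac{\det H}{\det K}\Bigr)^{\frac1{2n}}=G(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $\gamma:[0,1]\to\tSp$ be a causal curve from $\id$ to $w$. We must show that $\length_G(\gamma)\leq F(w)$. We may assume that the length is positive, so that $\gamma$ is timelike on some interval $[t_0,t_1]$ with $t_0<t_1$. We use this interval to move both ends into $\tE$.

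Choose a smooth function $\chi$ which is $0$ on $[0,t_0]$ and $1$ on $[t_1,1]$. Since $w$ is in the closure of $\tE$, there are Lie algebra elements $Z_k\to0$ with $w_k:=\exp(Z_k)w\in\tE$. The curve
\[
\gamma_k(t):=\exp\bigl((1-\chi(t))J/k+\chi(t)Z_k\bigr)\,\gamma(t)
\]
joins $\exp(J/k)\in\tE$ to $w_k\in\tE$, and $\gamma_k\to\gamma$ in $C^1$. On $[0,t_0]$ and on $[t_1,1]$ it is a translate of $\gamma$, and on $[t_0,t_1]$ it is timelike for large $k$. So for large $k$ it is causal, and it lies in $\tE$ by Proposition \ref{convex}. Lemma \ref{gauss} gives
\[
\length_G(\gamma_k)\leq F(w_k)-F(\gamma_k(0))\leq F(w_k).
\]
Letting $k\to\infty$, we obtain $\length_G(\gamma)\leq F(w)$. The rest of (i) is the inequality between the geometric and arithmetic means, together with the formula for $\mu$ from Section \ref{secA}.
\end{proof}

\section{Proof of Theorem \ref{main} (ii)}
\label{sec3}

Let $\gamma:[0,1]\to\tSp$ be a timelike curve from $\id$ to $w$, with velocity $Y$. For small $t>0$, the point $\gamma(t)=\exp(tY(0)+o(t))$ lies in $\tE$. Let $t^*$ be the first positive time at which $\gamma(t^*)\notin\tE$. The point $\gamma(t^*)$ is in the closure of $\tE$ and $w$ is not, so $t^*<1$.

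\begin{lem}\label{unbounded}
The set $L:=\{X\in\spp\mid\exp X\in\gamma((0,t^*])\}$ is unbounded.
\end{lem}

\begin{proof}
The set $L$ contains $\log\gamma(t)$ for $0<t<t^*$. If it is bounded, these matrices converge along some sequence $t_k\uparrow t^*$ to a matrix $X_*$ in the closure of $\mathfrak e$, with $\exp X_*=\gamma(t^*)$. By Lemma \ref{gauss}, the positive function $G(\log\gamma(t))$ is non-decreasing. Hence $G(X_*)>0$, and $X_*\in\spp$.

Write $X_*=gJ\Theta g^{-1}$ as in \eqref{will}. All the $\theta_j$ are at most $\pi$, and since $\gamma(t^*)\notin\tE$, one of them equals $\pi$. Replace the corresponding block $\diag(\pi,\pi)$ of $\Theta$ by $\diag(\pi\lambda,\pi\lambda^{-1})$, with $\lambda\geq1$. We obtain an unbounded continuous family $X_\lambda\in\spp$ with $X_1=X_*$. As in the Introduction, the modified block of $J\Theta$ has exponential $-I$, so $e^{X_\lambda}$ does not depend on $\lambda$. The fibres of $p$ are discrete, so $\exp X_\lambda=\gamma(t^*)$ for all $\lambda$. Thus $X_\lambda\in L$, a contradiction.
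\end{proof}

For $t\in[0,t^*]$, translate the remaining part of $\gamma$ to the identity:
\[
\beta_t(r):=\gamma(t)^{-1}\gamma\bigl(t+r(1-t)\bigr),\qquad r\in[0,1].
\]
Its velocity is
\[
JH_{t,r}:=(1-t)\Ad_{\gamma(t)^{-1}}Y\bigl(t+r(1-t)\bigr)\in\spp.
\]
By compactness, there is $\epsilon>0$ such that $H_{t,r}\geq\epsilon I$ for all $(t,r)\in[0,t^*]\times[0,1]$.

Now let $X=JK\in L$, say $\exp X=\gamma(t)$ with $t\in(0,t^*]$. The curve
\[
c(r):=\exp(rX)\,\beta_t(r),\qquad r\in[0,1],
\]
joins $\id$ to $w$. Its velocity is $\Ad_{\exp(rX)}\bigl(J(K+H_{t,r})\bigr)$, so it is timelike. All eigenvalues of $K+H_{t,r}$ are at least $\epsilon$, and the largest is at least the operator norm $\|K\|=\|X\|$. Therefore
\[
\length_G(c)=\int_0^1\det(K+H_{t,r})^{\frac1{2n}}\,dr\geq\bigl(\epsilon^{2n-1}\|X\|\bigr)^{\frac1{2n}}.
\]
By Lemma \ref{unbounded}, these lengths are unbounded. This completes the proof of Theorem \ref{main}. \qed

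\section{Proofs of the results of Section \ref{secD}}
\label{sec4}

\begin{proof}[Proof of Proposition \ref{extra} (i)]
If $w=\exp X$ with $X\in\mathfrak e$, the curve $\exp(tX)$, $t\in[0,1]$, has length $F(w)$. It remains to treat boundary points $w$ with $F(w)>0$. At such a point $B$ is invertible. On the set $\{\det B\neq0\}$ the matrix $T:=AB^{-1}$ is symmetric, $E$ is given by $T>0$, and \eqref{wronski} yields $B^TT'B=-2W^THW$.

So for $u$ near $w$, the matrix $T(\exp(-\delta J)u)$ is strictly increasing in $\delta$ on a fixed interval $[0,\delta_0]$. If $u\in\tE$, it follows that $\exp(-\delta J)u$ stays in $\tE$. Letting $u\to w$, we see that $w_\delta:=\exp(-\delta J)w$ is in the closure of $\tE$. For $\delta>0$ we also have $T(w_\delta)>T(w)\geq0$, so $w_\delta\in\tE$. With $X:=\log w_\delta$, the timelike curve $\exp(t\delta J)\exp(tX)$ joins $\id$ to $w$ and has length $G(\delta J+X)\geq G(X)=F(w_\delta)$. Now let $\delta\to0$.
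\end{proof}

\begin{proof}[Proof of Proposition \ref{extra} (ii)]
By \eqref{Sprime}, a curve in $E$ is causal if and only if $S'\geq0$ and $S'\neq0$. Straight segments then show that $S$ identifies the causal order of $E$ with the usual order on positive definite matrices. There are no closed causal curves, and the intervals $\{S_0\leq S\leq S_1\}$ are compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extra} (iii)]
We show that $\tau_1$ is an unbounded quasimorphism. The computation is classical, compare \cite{GW78,BG92}. With respect to the orthogonal splitting $\C^{2n}=\ker(J-i)\oplus\ker(J+i)$, write
\[
W=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad\mbox{so that}\qquad A+iB=2\begin{pmatrix}a&b\\0&I\end{pmatrix}.
\]
Thus $\tau_1$ is a continuous argument of $\det a$, and $\tau_1(\exp tJ)=nt$ is unbounded.

The identities $WJW^*=J=W^*JW$ give $aa^*-bb^*=I=a^*a-c^*c$, whence $\|a^{-1}b\|<1$ and $\|ca^{-1}\|<1$. The upper left block of a product $W_1W_2$ is $a_1(I+Z)a_2$, where $Z:=a_1^{-1}b_1c_2a_2^{-1}$ has norm less than $1$. Therefore
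\[
\tau_1(w_1w_2)-\tau_1(w_1)-\tau_1(w_2)=\mathrm{Im}\tr\Log(I+Z),
\]
because both sides are continuous, agree modulo $2\pi$ and vanish at $(\id,\id)$. The right-hand side has absolute value less than $n\pi/2$.
\end{proof}

\appendix
\renewcommand{\thesection}{\roman{section}}

\section{Comparison with the Krein-theoretic definition}
\label{app}

Let $\kappa(u,v):=\langle-iJu,v\rangle$ be the Krein form on $\C^{2n}$, which is preserved by $\Sp$. In \cite{ABP22}, a matrix $W\in\Sp$ is called positively elliptic if its eigenvalues lie on the unit circle, differ from $\pm1$, and $\kappa$ is positive definite on the generalized eigenspace of each eigenvalue in the upper half-plane.

This condition is invariant under symplectic conjugation. It holds for $e^{J\Theta}$ with $0<\theta_j<\pi$, since the eigenspaces in question lie in $\ker(J-i)$. So it holds on $E$.

Conversely, suppose that $W$ satisfies it, and let $V$ be the sum of these generalized eigenspaces. Generalized eigenspaces of distinct eigenvalues on the unit circle are $\kappa$-orthogonal. So $\C^{2n}=V\oplus\overline V$ is a $\kappa$-orthogonal splitting, $\kappa$ is positive definite on $V$, and $W|_V$ is unitary. Take a $\kappa$-orthonormal basis $u_1,\dots,u_n$ of $V$ with $Wu_j=e^{i\theta_j}u_j$ and $0<\theta_j<\pi$. The pairs $(\sqrt2\,\mathrm{Im}\,u_j,\sqrt2\,\mathrm{Re}\,u_j)$ form a symplectic basis of $\R^{2n}$ in which $W$ has the matrix $e^{J\Theta}$. Hence $W\in E$.

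The lifted region of \cite{ABP22} consists of the classes of paths with $W(0)=I$ and $W((0,1])\subset E$. The lift of such a path is $\exp(\Log W(t))$, which ends in $\tE$. Every element $\exp X$ of $\tE$ arises in this way, from the path $e^{tX}$.

\end{document}
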